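# Short proofs of Saias's theorems on long paths in the divisor graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two path theorems in Saias's *Étude du graphe divisoriel 5*. The first follows from one rotation through the vertex 1. The same argument raises the lower bound for the longest path on $\{1,\dots,N\}$ from $0.768\,N/\log N$ to $1.186\,N/\log N$. The second theorem, whose original proof takes fifteen lemmas, follows by merging cycles along a tree of bounded degree.

## 1. Introduction

A *chain* is a sequence of distinct positive integers in which, of any two consecutive terms, one divides the other. A *cycle* is a chain of at least three terms whose first and last terms are also related in this way. Length means number of terms.

Write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P(1)=1$ and $P^-(1)=\infty$. The letters $p,q$ denote primes. The Schinzel–Szekeres function is defined by $S(1)=1$ and
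$$S(q_1\cdots q_r)=\max_{1\le i\le r} q_i^2\,q_{i+1}\cdots q_r\qquad(q_1\le\dots\le q_r).$$
Put
$$\mathcal A(x,y)=\{n: S(n)\le x,\ P(n)\le y\},\qquad \mathcal V(x,y)=\{n\in\mathcal A(x,y): n\text{ odd}\},$$
and let $A(x,y)$ and $V(x,y)$ be their sizes. (Saias writes $A(x,y,2)$ for $V(x,y)$.) We consider three quantities:

- $f(x,y)$, the greatest length of a chain in $\{n\le x:P(n)\le y\}$;
- $f_a(x,y)$, the greatest length of a chain in $\mathcal A(x,y)$;
- $f_a^*(x,y)$, the greatest length of a chain in $\mathcal A(x,y)\cap(\sqrt x,x]$.

We omit $y$ when $y=x$.

### Known results

Following work of Pollington, Pomerance and Tenenbaum [T], Saias [S1] proved that $f(x)\asymp x/\log x$ and $A(x)\asymp x/\log x$. In [S5] he proved the following two theorems. Our numbering and comparisons refer to the July 2021 arXiv version of that paper.

**Theorem A** ([S5, Théorème 1.1]). *For $x\ge1$ and $y\ge2$, we have $f(x,y)\ge A(x/2,y)$.*

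**Theorem B** ([S5, Théorèmes 1.4 and 1.3]). *There is a constant $M\ge1$ such that*
$$f_a(x,y)\ge f_a^*(x,y)\ge V(x/M,y)\qquad(x\ge8,\ y\ge2).$$
*Moreover, $f_a(x)\asymp x/\log x$ for $x\ge2$.*

Theorem A is the source of the bound $f(x)>0.306\,x/\log x$ in [S5], and of Théorème 1.2 there on small $y$. Weingartner [W] combined it with an asymptotic formula for $A(x)$ to get $f(x)>0.76898\,x/\log x$ for large $x$, the best bound I know of. Theorem B is used in [S6] to answer a question of Erdős. I know of no proofs of these theorems other than Saias's.

### What is new

We give simpler proofs of both theorems, in the following stronger forms.

**Theorem 1.** *For $x\ge4$ and $y\ge2$,*
$$f(x,y)\ge A(x/2,y)+2V(x/2,y).$$
*In particular, $f(x)>1.186\,x/\log x$ for all large $x$.*

**Theorem 2.** *There is a constant $M\ge2$ with the following property. For $x\ge M$, $y\ge2$ and $0\le z\le\sqrt x$, the set*
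$$\mathcal H=\{n:\ z<n\le x/2,\ \text{the odd part of }n\text{ lies in }\mathcal V(x/M,y)\}$$
*is contained in $\mathcal A(x,y)$, has at least $V(x/M,y)$ elements, and can be ordered as a cycle.*

Saias's "Hypothèse A" asks whether all of $\mathcal A(x)$ can be ordered as a chain. We do not settle this. However, the case $z=0$ of Theorem 2 gives a cycle in $\mathcal A(x,y)$ through every element of $\mathcal A(x/M,y)$.

We use no result of [S5] and no earlier result about chains. The first inequality of Theorem 1 is proved from scratch. Theorem 2 uses Chebyshev's bound $\pi(t)\ll t/\log t$ and one older counting estimate, stated as (3) below.

### Two identities

The definition of $S$ gives $n\le S(n)$, $P(n)^2\le S(n)$, and
$$S(na)=\max\{S(n),\,nS(a)\}\qquad\text{if }P(a)\le P^-(n).\tag{1}$$
Sorting integers by their largest prime factor and taking $n=p$ in (1), we obtain the usual decomposition
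$$\mathcal A(x,y)=\{1\}\sqcup\bigsqcup_{p\le\min(y,\sqrt x)}p\,\mathcal A(x/p,p)\qquad(x\ge1,\ y\ge2).\tag{2}$$
The same identity holds for $\mathcal V$, with $p$ restricted to odd primes.

## 2. Proof of Theorems 1 and A

As in [T] and [S5], we group integers by their largest prime factor. As in [S5], we join consecutive groups by the edges $2p_{i-1}\mid 2p_{i-1}p_i$. The simplification is to keep the vertex 1 in reserve. A rotation in the style of Pósa [P] then supplies whichever endpoint is needed.

**Rotation.** *Let $C$ be a chain that starts at 2 and avoids 1, and let $w\neq2$ be a positive integer. Then $C\cup\{1,w\}$ can be ordered as a chain from $w$ to 2.*

Indeed, cut $C$ into an initial part $U$ and a final part $W$ that starts at $w$, and take
$$W,\ \ 1,\ \ U\text{ reversed}.$$
If $w\notin C$, use $U=C$ and $W=(w)$, or $W$ empty when $w=1$.

**Proof of Theorem 1.** Put $\mathcal E(x,y)=\{n,2n,4n:\ n\in\mathcal A(x/2,y)\}$. We prove the following by induction on $\lfloor x\rfloor$.

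> For $x\ge4$ and $y\ge2$, some chain in $\{n: 2\le n\le x,\ P(n)\le y\}$ starts at 2 and contains $\mathcal E(x,y)\setminus\{1\}$.

Let $p_1<\dots<p_k$ be the primes up to $\min(y,\sqrt{x/2})$. By (2),
$$\mathcal E(x,y)=\{1,2,4\}\cup\bigcup_{i\le k}p_i\,\mathcal E(x/p_i,p_i).$$
If $k=0$, take the chain $(2,4)$.

Otherwise put $w_1=1$ and $w_i=2p_{i-1}$ for $i\ge2$. We have $x/p_i\ge2p_i\ge\max(4,w_i)$. The induction hypothesis and a rotation therefore give a chain $B_i$ from $w_i$ to 2 that lies in $\{n\le x/p_i:P(n)\le p_i\}$ and contains $\mathcal E(x/p_i,p_i)$. Form the sequence
$$p_1B_1,\ \ p_2B_2,\ \ \dots,\ \ p_kB_k.$$
Every term of $p_iB_i$ is at most $x$ and has largest prime factor $p_i$. So the blocks are disjoint and avoid 1. For $i\ge 2$, block $i-1$ ends at $2p_{i-1}$, which divides the first term $2p_{i-1}p_i$ of block $i$. The first block runs from 2 to 4. Thus the sequence is the required chain, and the induction is complete.

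Now put 1 in front. The resulting chain contains the three disjoint sets $\mathcal V(x/2,y)$, $2\mathcal V(x/2,y)$ and $4\mathcal A(x/2,y)$. This proves the first inequality.

For the numerical bound, Weingartner [W, Theorem 10 and Table 2] proved that
$$A(t)\sim1.5379\ldots\,\frac t{\log t},\qquad V(t)\sim0.4178\ldots\,\frac t{\log t},$$
and $1.5379/2+0.4178>1.186$. ∎

Theorem A follows, since $A(x/2,y)\le1\le f(x,y)$ for $1\le x<4$.

For example, when $x=50$ and $y=5$ the construction gives
$$1\ \ \big|\ \ 2,8,32,16,4\ \ \big|\ \ 12,3,48,24,6\ \ \big|\ \ 30,5,20,40,10.$$

## 3. Proof of Theorems 2 and B

Integers with the same odd part form a clique in the divisor graph. We connect the odd parts by a graph of bounded degree, and then merge the cliques along its edges.

### 3.1. The counting input

Let $\mathcal D$ consist of 1 and the odd integers $a=q_1\cdots q_r$, with $q_1\le\dots\le q_r$, such that
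$$q_i\le3\,q_1\cdots q_{i-1}\qquad(1\le i\le r).$$
These are the odd integers with 3-dense divisors. The definition of $S$ gives $S(a)\le3a$ for $a\in\mathcal D$. Let $D(t)=|\mathcal D\cap[1,t]|$. It is known that
$$D(t)\gg \frac{t}{\log 2t}\qquad(t\ge1).\tag{3}$$
For $t\ge16$ this is the case $y=3$, $z=2$ of [PW, Lemma 3], which rests on [S2]. For smaller $t$ it holds because $1\in\mathcal D$. An asymptotic formula for $D(t)$ is given in [W, Theorem 8].

By (3) and Chebyshev's bound, there is an integer $K\ge1$ with $\pi(p)\le K\,D(p/3)$ for every odd prime $p$. Let $a_p$ be the $\lceil\pi(p)/K\rceil$-th smallest element of $\mathcal D$. Then
$$S(a_p)\le 3a_p\le p,\quad\text{and the map }p\mapsto a_p\text{ is at most }K\text{-to-one.}\tag{4}$$

### 3.2. A connected graph of bounded degree

Let $G$ be the graph on the odd positive integers with edges
$$\{\,na_p,\ npa_p\,\}\qquad(p\text{ an odd prime},\ n\ge1,\ P^-(n)\ge p).$$

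**Lemma.** *Every vertex of $G$ has degree at most $4K$. For $X\ge1$ and $y\ge2$, the subgraph of $G$ induced on $\mathcal V(X,y)$ is connected.*

**Proof.** *Degrees.* Let $v=q_1\cdots q_r$, with $q_1\le\dots\le q_r$, be an end of an edge belonging to the prime $p$. Then $v=a_pb$ with $P^-(b)\ge p\ge3a_p$. Hence $a_p=q_1\cdots q_s$ for some $s\ge0$.

Suppose that $a_p>1$. Then $3a_p$ is composite, so either $s=r$ or $q_{s+1}>3q_1\cdots q_s$. Thus $s$ is the largest index with $q_1\cdots q_s\in\mathcal D$, and this index depends only on $v$.

Given $v$, there are therefore at most two possible values of $a_p$, counting the value 1. By (4) there are at most $2K$ possible primes $p$. Each gives at most two neighbours, namely $vp$ and $v/p$.

*Connectedness.* We use induction on $\lfloor X\rfloor$. By (2), $\mathcal V(X,y)$ consists of 1 and the blocks $p\mathcal V(X/p,p)$ with $3\le p\le\min(y,\sqrt X)$. If there are no blocks, there is nothing to prove.

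An edge $\{na_q,nqa_q\}$ inside $\mathcal V(X/p,p)$ has $q\le p$. So $P^-(pn)\ge q$, and multiplying this edge by $p$ gives another edge of $G$. Each block is therefore connected, by the induction hypothesis.

By (4), $a_p<p$ and $S(a_p)\le p\le X/p$. Hence $a_p\in\mathcal V(X/p,p)\subseteq\mathcal V(X,y)$. The edge $\{a_p,pa_p\}$ thus joins the block of $p$ either to 1 or to the block of a smaller prime. It follows that every block is connected to 1. ∎

### 3.3. Merging cycles

**Proof of Theorem 2.** Put $L=8K$, $M=4^{L+2}$ and $X=x/M$. The set $\mathcal H$ is the disjoint union of the sets
$$R_v=\{2^jv:\ j\ge0,\ z<2^jv\le x/2\},\qquad v\in\mathcal V(X,y).$$
For $2^jv\in R_v$, identity (1) gives $S(2^jv)\le\max\{S(v),2^{j+1}v\}\le x$. So $\mathcal H\subseteq\mathcal A(x,y)$.

Fix $v\in\mathcal V(X,y)$, and let $J$ be the largest integer with $2^Jv\le x/2$. Since $v\le X$, we have $2^J>M/4$, so $J\ge L$. Also
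$$2^{J-L}v>\frac{x}{2^{L+2}}=\sqrt x\,\sqrt X.\tag{5}$$
Thus $R_v$ contains $2^jv$ for $J-L\le j\le J$. In particular $|R_v|\ge3$, and $|\mathcal H|\ge V(X,y)$. Make $R_v$ into a cycle by listing it in increasing order and joining the last term to the first.

Suppose that $\{u,v\}$, with $v=pu$, is an edge of $G$ inside $\mathcal V(X,y)$. Then $p^2\le S(v)\le X$, so (5) gives $2^{J-L}u>\sqrt x$. Consequently, for each of the $L$ numbers $w=2^ju$ with $J-L\le j<J$,
$$\{w,2w\}\text{ is an edge of }R_u\quad\text{and}\quad\{pw,2pw\}\text{ is an edge of }R_v.\tag{6}$$
The *switch at $w$* deletes these two edges and inserts $\{w,pw\}$ and $\{2w,2pw\}$. If the deleted edges lie on two disjoint cycles, the switch merges them into one cycle with the same vertices.

By the Lemma, $G$ contains a tree with vertex set $\mathcal V(X,y)$ and maximum degree at most $4K$. Start with the cycles $R_v$. Treat the edges of the tree one at a time, performing one switch for each.

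A switch is always available. When we reach $\{u,v\}$, each of $R_u$ and $R_v$ has lost at most $4K-1$ of its original edges. So at most $8K-2$ of the $L=8K$ pairs in (6) have been spoiled.

At every stage there is exactly one cycle for each component of the forest of treated edges. Indeed, the next tree edge joins two different components, and its switch merges their two cycles. At the end a single cycle remains, with vertex set $\mathcal H$. ∎

**Proof of Theorem B.** Clearly $f_a(x,y)\ge f_a^*(x,y)$. If $x<M$, then $V(x/M,y)=0$. If $x\ge M$, Theorem 2 with $z=\sqrt x$ gives $f_a^*(x,y)\ge V(x/M,y)$.

For $x\ge3M$, the inequality $S(a)\le3a$ on $\mathcal D$ and (3) now give
$$f_a(x)\ge V(x/M,x)\ge D\bigl(x/(3M)\bigr)\gg x/\log x.$$
For $2\le x<3M$, use $f_a(x)\ge1$. Finally, $f_a(x)\le A(x)\ll x/\log x$ by [S1]. ∎

To justify the remark after Theorem 2, let $n\in\mathcal A(x/M,y)$. Then $n\le x/M\le x/2$, and by (1) the odd part of $n$ lies in $\mathcal V(x/M,y)$. So $n\in\mathcal H$ when $z=0$.

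## 4. Comparison with the original proofs

**Theorem A.** The induction in [S5, §3] prescribes both endpoints, one of them through a second index $j=\pi(\min(y,x/2))$. It builds the block of powers of 2 separately. It then assembles the blocks in three different orders, according to the value of $j-k$. The rotation removes the second index, the separate block and the three assemblies.

**Theorem B.** The proof in [S5] occupies §§4–10. It constructs chains between arbitrarily prescribed endpoints and builds a reserve of connectors, using the prime number theorem and uniform two-sided estimates derived from [S1] and [S2]. It must then rule out collisions between connectors, blocks and end segments.

Here the induction proves only connectedness, so there are no endpoints to control. The vertex set is fixed in advance and only edges change, so there are no collisions. The condition $n>\sqrt x$ costs only the inequality (5). The counting input is a single lower bound of the same origin as Saias's estimates.

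**Borrowed ideas.** Grouping by largest prime factor goes back to Erdős, Freud and Hegyvári [EFH]. Saias also draws his connectors from integers with dense divisors. The unique splitting of an integer into a dense part and a part with only large prime factors is a counting device of Weingartner (see [W, Lemma 1]); here it bounds degrees. Merging cycles along a tree is the standard argument for Hamiltonicity of the product of a tree and a cycle [BP].

## References

[BP] V. Batagelj and T. Pisanski, *Hamiltonian cycles in the Cartesian product of a tree and a cycle*, Discrete Math. 38 (1982), 311–312.

[EFH] P. Erdős, R. Freud and N. Hegyvári, *Arithmetical properties of permutations of integers*, Acta Math. Hungar. 41 (1983), 169–176.

[P] L. Pósa, *Hamiltonian circuits in random graphs*, Discrete Math. 14 (1976), 359–364.

[PW] C. Pomerance and A. Weingartner, *On primes and practical numbers*, Ramanujan J. 57 (2022); arXiv:2007.11062.

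[S1] É. Saias, *Applications des entiers à diviseurs denses*, Acta Arith. 83 (1998), 225–240.

[S2] É. Saias, *Entiers à diviseurs denses 2*, J. Number Theory 86 (2001), 39–49.

[S5] É. Saias, *Étude du graphe divisoriel 5*, arXiv:2107.03855; J. Théor. Nombres Bordeaux 36 (2024), 175–214.

[S6] É. Saias, *Étude du graphe divisoriel 6*, arXiv:2502.12056.

[T] G. Tenenbaum, *Sur un problème de crible et ses applications, 2. Corrigendum et étude du graphe divisoriel*, Ann. Sci. École Norm. Sup. (4) 28 (1995), 115–127.

[W] A. Weingartner, *The Schinzel–Szekeres function*, arXiv:2310.13038.
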